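\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,hmargin=26mm,vmargin=28mm]{geometry}

\def\lam{\lambda}
\def\Lam{\Lambda}
\def\rf{\mathcal{F}}
\def\lnab{\overline{\nabla}}
\newcommand\lmod{\text{\rm-mod}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Rej{Rej}
\DeclareMathOperator\Ker{Ker}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exmp}[equation]{Example}

\title{Self-dual summands, tilting modules and the double centralizer property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16D90, 16G10, 20G43}
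\keywords{Quasi-hereditary algebras, tilting modules, double centralizer property, balanced modules}

\begin{document}

\begin{abstract}
Hu and Xiao proved that a quasi-hereditary algebra with a simple preserving duality has the double centralizer property with respect to each of its faithful tilting modules. We give a short elementary proof. The given module is enlarged until the property holds, and the added summands are then removed one at a time. Each removal uses only faithfulness, self-duality and the fact that a local algebra has a single simple module. As an application, we recover the existence and uniqueness of the minimal faithful tilting module without using Ringel duality.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ is a finite dimensional unital algebra over a field $K$, and $A$-modules are objects of the category $A\lmod$ of finite dimensional left modules. For an $A$-module $M$, the algebra $\End_{\End_A(M)}(M)$ consists of the linear operators on $M$ which commute with every $A$-endomorphism of $M$.

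\begin{dfn}
An $A$-module $M$ is \emph{balanced} if each operator in $\End_{\End_A(M)}(M)$ is the action of an element of $A$. One also says that $A$ has the \emph{double centralizer property} with respect to $M$.
\end{dfn}

\begin{exmp}\label{triangular}
The regular module ${}_AA$ is balanced, but a faithful direct summand of it need not be. Take for $A$ the algebra of upper triangular $2\times2$ matrices, let $M=K^2$, and let $Y$ be the socle of $M$. Then $M\oplus Y\cong{}_AA$. The faithful module $M$ is not balanced, since $\End_A(M)=K$.
\end{exmp}

Balanced modules underlie Schur-Weyl duality and Soergel's description of the blocks of category $\mathcal{O}$; see \cite{KSX} and \cite{MS}. In these examples $A$ is quasi-hereditary and the module is tilting, meaning that it has both a standard and a costandard filtration. Moreover, $A$ has a duality of the following kind.

\begin{dfn}
A \emph{duality} is an exact contravariant self-equivalence $\circ$ of $A\lmod$ whose square is isomorphic to the identity. A module $M$ is \emph{self-dual} if $M^\circ\cong M$. The duality is \emph{simple preserving} if all simple modules are self-dual.
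\end{dfn}

Our purpose is to give a simple proof of the main theorem of Hu and Xiao \cite{HX}.

\begin{thm}[{\cite[Theorem 1.10]{HX}}]\label{main}
Every faithful tilting module $T$ over a quasi-hereditary algebra $A$ with a simple preserving duality is balanced. Thus $A=\End_{\End_A(T)}(T)$. Moreover, there is an exact sequence $0\to A\to T^{\oplus r}\to T^{\oplus s}$, that is, $A$ has $T$-dominant dimension at least two.
\end{thm}

The proof in \cite{HX} rests on a theorem of Mazorchuk and Ovsienko \cite[Corollary 6]{MO}, which states that $\Ext_A^{2t}(M,M^\circ)\neq0$ when $M$ has $\Delta$-filtration dimension $t$. Hu and Xiao deduce from it that the cokernel of an embedding $A\hookrightarrow T^{\oplus r}$ has a standard filtration. This verifies the hypotheses of their theorem on standardly stratified algebras \cite[Theorem 1.9]{HX}, which in turn is derived from the approximation criterion \cite[2.8]{KSX}. The only other route we know is through the later formula of Cruz and Erdmann \cite{CE}, by which the relative dominant dimension of $A$ with respect to $T$ is twice that of the characteristic tilting module. That formula is stronger than Theorem \ref{main}. Its proof also draws on the methods of \cite{MO}, together with the theory of relative dominant and codominant dimensions.

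We proceed differently. It is easy to enlarge $T$ to a balanced tilting module, and this needs no duality. The difficulty, as Example \ref{triangular} shows, lies in passing back to a direct summand. The following observation, valid over any finite dimensional algebra with a duality, allows us to do so.

\begin{prop}\label{cancel}
Suppose that $A\lmod$ has a duality. Let $M$ and $Y$ be self-dual $A$-modules, with $M$ faithful and $Y$ indecomposable. If $M\oplus Y$ is balanced, then $M$ generates and cogenerates $Y$, and $M$ is balanced.
\end{prop}

Two classical facts are involved. By an argument going back to Morita \cite{Mo}, $M$ generates \emph{or} cogenerates $Y$. On the other hand, $Y$ can be discarded if $M$ generates \emph{and} cogenerates it \cite[\S14]{AF}. Our contribution is to notice that self-duality turns the ``or'' into the ``and'', and that this suffices for Theorem \ref{main}. Both facts are proved below in a few lines. We use no higher extension groups, filtration dimensions or approximation criteria, and no result of \cite{HX}, \cite{MO} or \cite{CE}. All that we need about quasi-hereditary algebras is the basic material of Ringel \cite{R} recalled in Lemma \ref{basic}.

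Proposition \ref{cancel} also leads quickly to Hu and Xiao's answer to a question of Mazorchuk and Stroppel \cite[Remark 2.5]{MS}.

\begin{thm}[{\cite[Theorem 1.11]{HX}}]\label{minimal}
A quasi-hereditary algebra with a simple preserving duality has, up to isomorphism, exactly one faithful tilting module which is a direct summand of every faithful tilting module. This module is balanced, and it is basic, that is, its indecomposable summands are pairwise non-isomorphic.
\end{thm}

The paper has two further sections. Section 2 deals with arbitrary modules and contains the proof of Proposition \ref{cancel}. In Section 3 we turn to tilting modules and prove Theorems \ref{main} and \ref{minimal}; a closing remark derives \cite[Theorem 1.9]{HX} from the same lemmas. We do not discuss the separate result of \cite[\S4]{HX} on Brauer algebras.

\section{Balanced modules and their self-dual summands}

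In this section $A$ is any finite dimensional algebra. Let $M,Y\in A\lmod$. Recall that $M$ \emph{generates} $Y$ if $Y$ is a quotient of some $M^{\oplus r}$, and that $M$ \emph{cogenerates} $Y$ if $Y$ embeds in some $M^{\oplus r}$. Put
$$
\Tr_M(Y):=\sum_{f\in\Hom_A(M,Y)}f(M),\qquad
\Rej_M(Y):=\bigcap_{g\in\Hom_A(Y,M)}\Ker g .
$$
Both are $\End_A(Y)$-submodules of $Y$. The module $M$ generates $Y$ exactly when $\Tr_M(Y)=Y$, and it cogenerates $Y$ exactly when $\Rej_M(Y)=0$.

\begin{lem}[{cf.\ \cite{Mo}}]\label{either}
Let $M$ be faithful and $Y$ indecomposable. If $M\oplus Y$ is balanced, then $M$ generates or cogenerates $Y$.
\end{lem}

\begin{proof}
Suppose that $Y/\Tr_M(Y)$ and $\Rej_M(Y)$ are both nonzero. The algebra $\End_A(Y)$ is local, so it has a single simple module, which is then a quotient of $Y/\Tr_M(Y)$ and a submodule of $\Rej_M(Y)$. This gives a nonzero $\End_A(Y)$-linear map $\theta:Y\to Y$ which kills $\Tr_M(Y)$ and has image in $\Rej_M(Y)$. For every $A$-endomorphism $\left(\begin{smallmatrix}b&g\\ f&e\end{smallmatrix}\right)$ of $M\oplus Y$ we have $\theta f=0$, $g\theta=0$ and $\theta e=e\theta$, whence
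$$
\begin{pmatrix}0&0\\0&\theta\end{pmatrix}\begin{pmatrix}b&g\\ f&e\end{pmatrix}
=\begin{pmatrix}b&g\\ f&e\end{pmatrix}\begin{pmatrix}0&0\\0&\theta\end{pmatrix}.
$$
Since $M\oplus Y$ is balanced, some $a\in A$ acts as $0$ on $M$ and as $\theta\neq0$ on $Y$. This contradicts the faithfulness of $M$.
\end{proof}

\begin{lem}[{cf.\ \cite[\S14]{AF}}]\label{both}
Suppose that $M$ generates and cogenerates a module $Y$. If $M\oplus Y$ is balanced, then so is $M$.
\end{lem}

\begin{proof}
Regard $X:=M\oplus Y$ as a submodule of $M\oplus M^{\oplus s}$, and choose a surjection $p:M^{\oplus r}\to X$. Let $\phi\in\End_{\End_A(M)}(M)$ act componentwise on direct sums of copies of $M$. Then $\phi$ commutes with all $A$-homomorphisms between such sums, as these are matrices over $\End_A(M)$. In particular $\phi p=p\phi$, so $\phi(X)\subseteq X$. For $h\in\End_A(X)$ the map $hp$ is also such a homomorphism, and so
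$$
\phi hp=hp\phi=h\phi p .
$$
As $p$ maps onto $X$, the restriction $\phi|_X$ commutes with every $h$. Hence $\phi$ acts as an element of $A$ on $X$, and in particular on the summand $M$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{cancel}:}
Since $M$ and $Y$ are self-dual, the duality turns a surjection $M^{\oplus r}\twoheadrightarrow Y$ into an injection $Y\hookrightarrow M^{\oplus r}$, and conversely. So $M$ generates $Y$ if and only if it cogenerates $Y$. By Lemma \ref{either} it does both, and by Lemma \ref{both} it is balanced.\qed

\section{Faithful tilting modules over quasi-hereditary algebras}

We now apply Proposition \ref{cancel} to tilting modules. Let the simple $A$-modules $L(\lam)$ be indexed by a poset $(\Lam^+,\preceq)$, and write $P(\lam)$ and $I(\lam)$ for their projective covers and injective hulls. The standard module $\Delta(\lam)$ is the largest quotient of $P(\lam)$ whose composition factors $L(\mu)$ all satisfy $\mu\preceq\lam$. The costandard module $\nabla(\lam)$ is the largest submodule of $I(\lam)$ with the same property.

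In this section $A$ is quasi-hereditary: for each $\lam$ we have $[\Delta(\lam):L(\lam)]=1$, and the kernel of $P(\lam)\twoheadrightarrow\Delta(\lam)$ is filtered by modules $\Delta(\mu)$ with $\mu\succ\lam$. Let $\rf(\Delta)$ and $\rf(\nabla)$ be the classes of modules filtered by standard and by costandard modules, so that ${}_AA\in\rf(\Delta)$. A \emph{tilting module} is any module in $\rf(\Delta)\cap\rf(\nabla)$.

\begin{lem}[{\cite{R}; see also \cite[Appendix]{Do}}]\label{basic}
The following statements hold.
\begin{enumerate}
\item A module $N$ lies in $\rf(\nabla)$ if and only if $\Ext^1_A(\Delta(\lam),N)=0$ for all $\lam$. In that case $\Ext_A^1(M,N)=0$ for all $M\in\rf(\Delta)$.
\item Each $M\in\rf(\Delta)$ is a submodule of a tilting module $X$ with $X/M\in\rf(\Delta)$.
\item The tilting modules are the direct sums of certain indecomposable modules $T(\lam)$, $\lam\in\Lam^+$, where $\lam$ is the greatest element of $\{\mu\mid[T(\lam):L(\mu)]\neq0\}$.
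\end{enumerate}
\end{lem}

\begin{proof}
We quote (1) and (3), and recall Ringel's construction for (2). List $\Lam^+$ as $\lam_1,\dots,\lam_n$ so that $\lam_i\succ\lam_j$ implies $i<j$. For $j\leq i$ the kernel of $P(\lam_j)\twoheadrightarrow\Delta(\lam_j)$ has no nonzero map to $\Delta(\lam_i)$, so $\Ext_A^1(\Delta(\lam_j),\Delta(\lam_i))=0$. For $i=1,\dots,n$ in turn, replace $M$ by the middle term of a non-split extension $0\to M\to M'\to\Delta(\lam_i)\to0$ for as long as there is one. The map $\Ext^1_A(\Delta(\lam_j),M)\to\Ext_A^1(\Delta(\lam_j),M')$ is onto for $j\leq i$, and for $j=i$ it kills the class of the extension. So the process stops, and its result is tilting by (1).
\end{proof}

The next lemma is essentially \cite[Corollary 2.4]{MS}. We prove it directly, by the familiar argument from the density theorem.

\begin{lem}\label{enlarge}
For each tilting module $T$ there is a tilting module $U$ such that $T\oplus U$ is balanced.
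\end{lem}

\begin{proof}
By Lemma \ref{basic}(2), there are tilting modules $U_0\supseteq A$ and $U_1\supseteq U_0/A$ with $U_0/A\in\rf(\Delta)$. Put $U:=U_0\oplus U_1$ and $X:=T\oplus U$, and let $u\in X$ be the element $1\in A\subseteq U_0$. Then
$$
X/Au\cong T\oplus(U_0/A)\oplus U_1
$$
lies in $\rf(\Delta)$ and is cogenerated by $X$.

Let $\phi\in\End_{\End_A(X)}(X)$. Any $A$-endomorphism of $X$ which kills $u$ also kills $\phi(u)$. Since $X$ cogenerates $X/Au$, it follows that $\phi(u)=au$ for some $a\in A$. Now let $x\in X$. As $\Ext_A^1(X/Au,X)=0$, the homomorphism $Au\to X$, $bu\mapsto bx$, extends to some $g\in\End_A(X)$. Therefore $\phi(x)=\phi(g(u))=g(au)=ax$.
\end{proof}

Suppose now that $A$ has a simple preserving duality $\circ$. It preserves composition factors and exchanges $P(\lam)$ with $I(\lam)$, hence $\Delta(\lam)$ with $\nabla(\lam)$. Thus $T(\lam)^\circ$ is an indecomposable tilting module with the same composition factors as $T(\lam)$. By Lemma \ref{basic}(3), \emph{every tilting module is self-dual}.

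\medskip
\noindent\textbf{Proof of Theorem \ref{main}:}
By Lemma \ref{enlarge}, there are indecomposable tilting modules $Y_1,\dots,Y_k$ such that $T\oplus Y_1\oplus\cdots\oplus Y_k$ is balanced. If $k>0$, then $M:=T\oplus Y_1\oplus\cdots\oplus Y_{k-1}$ is faithful, and $M$ and $Y_k$ are self-dual. So $M$ is balanced by Proposition \ref{cancel}. After $k$ such steps we find that $T$ is balanced.

Put $E:=\End_A(T)$. As $T$ is faithful and balanced, $A=\End_E(T)$. Applying $\Hom_E(-,T)$ to a free presentation $E^{\oplus s}\to E^{\oplus r}\to T\to0$ gives the exact sequence of $A$-modules $0\to A\to T^{\oplus r}\to T^{\oplus s}$.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{minimal}:}
If $T$ is a faithful tilting module, then each $T\oplus T(\lam)$ is balanced by Theorem \ref{main}, so $T$ generates $T(\lam)$ by Proposition \ref{cancel}. Thus a faithful tilting module generates all tilting modules. What remains is the standard argument for the uniqueness of a minimal cover (cf.\ \cite{AS}).

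Let $T$ be a faithful tilting module of least dimension; one exists by Lemma \ref{basic}(2). Consider any decomposition $T=M\oplus Y$ with $Y$ indecomposable. Then $M$ does not generate $Y$, for otherwise $M$ would be faithful. In particular $Y$ is not a summand of $M$, so $T$ is basic.

Let $T'$ be any faithful tilting module, and suppose that $Y$ is not a summand of $T'$. Then all composites $Y\to T'\to Y$ lie in the radical $J$ of the local algebra $\End_A(Y)$. Since $T$ generates $T'$ and $T'$ generates $Y$, the images of the composites $M\oplus Y\to T'\to Y$ span $Y$. Hence
$$
Y=\Tr_M(Y)+JY .
$$
Nakayama's lemma gives $Y=\Tr_M(Y)$, a contradiction. So each indecomposable summand of the basic module $T$ occurs in $T'$, and $T$ is a summand of $T'$ by the Krull--Schmidt theorem. Finally, $T$ is balanced by Theorem \ref{main}, and it is unique because two modules which are summands of each other are isomorphic.\qed

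\begin{rem}
Let $A$ be merely standardly stratified, in the sense of \cite[\S2]{HX}, with proper costandard modules $\lnab(\lam)$. The tilting modules are then the objects of $\rf(\Delta)\cap\rf(\lnab)$. Lemma \ref{basic}(1) holds with $\lnab$ in place of $\nabla$ by \cite{F}, and the proofs of Lemmas \ref{basic}(2) and \ref{enlarge} are unchanged. This has two consequences.

1) Theorems \ref{main} and \ref{minimal} hold, with the same proofs, whenever $A\lmod$ has a duality under which all tilting modules are self-dual.

2) Without any duality, let $T$ be a tilting module which cogenerates every $\Delta(\lam)$ and generates every $\lnab(\lam)$. Since $\Ext_A^1(-,T)$ vanishes on $\rf(\Delta)$ and $\Ext_A^1(T,-)$ vanishes on $\rf(\lnab)$, induction along a filtration shows that $T$ cogenerates all of $\rf(\Delta)$ and generates all of $\rf(\lnab)$. In particular $T$ is faithful, and it generates and cogenerates the module $U$ of Lemma \ref{enlarge}. So $T$ is balanced by Lemma \ref{both}. This is \cite[Theorem 1.9]{HX}.
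\end{rem}

\end{document}
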